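\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\dN}{\Delta N_{\rm eff}}
\newcommand{\Ninf}{\Delta N_\infty}
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\g}{{\rm\ g}}

\title{Dirac neutrino bounds on primordial black holes with arbitrary mass and spin distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study the dark radiation from Primordial Black Holes (PBHs) that evaporate before neutrino decoupling, assuming that the Standard Model is extended only by the right-handed states of three Dirac neutrinos. From the coupled Friedmann and evaporation equations we derive a closed-form lower bound on the excess number of neutrino species, $\dN$. It holds for any mass function and spin distribution, whether or not the PBHs dominate the Universe. Although the evolution is nonlinear, the bound depends on the population through a single linear functional of its abundance. With the recent limit $\dN<0.107$, the initial fraction of non-rotating PBHs must satisfy $\int M_i\,d\beta^\prime<5.3\times10^{-6}$ g in the interval $1\g\lesssim M_i\lesssim4\times10^8$ g. Arbitrary spins weaken this by at most a factor of 6.5. The constraint reaches more than seven decades in mass below the existing one for Dirac neutrinos. For non-rotating PBHs lighter than $10^5$ g, we show that it is within 10\% of the exact limit for every mass function. For all spins, the PBHs can have increased the entropy by at most a factor of 2.24, and can never have held more than about two thirds of the energy density. Minimal Dirac neutrinos are therefore incompatible, at 95\% C.L., with an extended PBH-dominated era and with reheating by PBHs.
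}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Primordial black holes (PBHs) lighter than about $10^9$ g disappear through Hawking radiation \cite{Hawking} before Big Bang Nucleosynthesis (BBN). Their Standard Model (SM) products thermalize, so their abundance is poorly known \cite{CarrRev}. They may even have dominated the Universe and generated most of its entropy. Light particles that do not thermalize keep a record of the evaporation, however, because they add to the effective number of neutrino species, $N_{\rm eff}$ \cite{Hooper,Masina}.

If neutrinos are Dirac fermions, their right-handed (RH) states are particles of this kind. Lunardini and Perez-Gonzalez \cite{LP} solved the Friedmann equations numerically for a monochromatic population of Schwarzschild PBHs. From the Planck limit $\dN<0.28$ they constrained the initial fraction $\beta^\prime$ for initial masses $4.3\times10^7\g\lesssim M_i\lesssim10^9$ g, and they forecast that better data would reach lighter PBHs. Later studies included thermally produced RH neutrinos \cite{Das}, evaporation after neutrino decoupling \cite{Sanchis}, and Dirac leptogenesis \cite{Manno}. Dark radiation from rotating PBHs and from extended distributions has been computed numerically for selected families of distributions \cite{Arbey,Cheek1,Cheek2,Toghrai}.

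A second probe, which does not depend on the nature of neutrinos, is the gravitational wave background induced by a PBH-dominated era \cite{Papanikolaou,Domenech}. It still allows the PBHs to increase the entropy by factors of $5\times10^3$ to $2\times10^4$ \cite{Arani}, and it weakens considerably when the mass function has a realistic width \cite{Gouttenoire}.

The data have recently improved. A new measurement of primordial helium \cite{Yeh}, combined with deuterium, Cosmic Microwave Background (CMB) and Baryon Acoustic Oscillation (BAO) data, gives \cite{GH}
\begin{align}\label{eq:data}
N_{\rm eff}=2.990\pm0.070\,,\qquad \dN<0.107\quad(95\%\ {\rm C.L.})\,.
\end{align}
This is below the value expected from monochromatic PBH domination with Dirac neutrinos. It is then natural to ask whether some other mass function or spin distribution could escape the limit. A scan over chosen distributions cannot settle this. Nor can one simply apply the usual rule for converting monochromatic limits to extended mass functions \cite{CarrExt}, since that rule needs an observable that is linear in the abundance. Here the PBHs change the expansion rate and dilute their own dark radiation, so $\dN$ saturates.

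In this paper we answer the question for all distributions at once. We show that
\begin{align}\label{eq:intro}
\dN\ \geq\ 0.162\;\frac{(1+\tfrac34\Lambda)^{4/3}-1}{(1+\tfrac34\Lambda)^{4/3}+0.0568}\,,
\end{align}
where $\Lambda$ is linear in the PBH abundance and can be computed without solving the Friedmann equations. For Schwarzschild PBHs it is proportional to $\int M_i\,d\beta^\prime$. The use of RH neutrinos as a probe is due to Ref.~\cite{LP}, and the value of $\dN$ in the PBH-dominated limit follows from Refs.~\cite{Hooper,LP}. Our contribution is the inequality \eqref{eq:intro}, its converse, and the distribution-independent constraints that follow. The derivation is analytic, and its numerical inputs are published Hawking emission rates.

The paper is organized as follows. In Sec.~\ref{sec:emission} we discuss the emission from rotating PBHs and state our cosmological assumptions. The bounds on $\dN$ are derived in Sec.~\ref{sec:bounds} and compared with the data in Sec.~\ref{sec:const}. We conclude in Sec.~\ref{sec:conc}. We set $c=\hbar=k_B=1$ and $\Mpl=G^{-1/2}=2.176\times10^{-5}$ g.

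\section{Dark radiation emission from primordial black holes}\label{sec:emission}

\subsection{Right-handed neutrinos and gravitons from Kerr black holes}\label{sub:kerr}

Let us consider an uncharged black hole of mass $M\lesssim4\times10^8$ g and spin parameter $a_*=J/GM^2$. The typical energy of its radiation exceeds $10^4$ GeV, so all SM particles can be taken as massless. A field of spin $s$ then carries away a power $F_s(a_*)/G^2M^2$. The functions $F_s$ were computed in Refs.~\cite{Page1,Page2} for $s=1/2,1,2$ and in Ref.~\cite{Taylor} for $s=0$. Representative values are given in Table~\ref{tab:kerr}.

The SM contains 4 real scalars, 45 Weyl fermions and 12 gauge bosons, all of which heat the plasma. The three RH neutrino fields and the graviton stream freely and form the dark radiation. The mass loss rate is $\dot M=-\alpha/G^2M^2$, and the ratio of dark to SM power is $r$, with
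\begin{align}\label{eq:r}
\alpha(a_*)=4F_0+48F_{1/2}+12F_1+F_2\,,\qquad
r(a_*)=\frac{3F_{1/2}+F_2}{4F_0+45F_{1/2}+12F_1}\,.
\end{align}

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\toprule
$a_*$ & $10^5F_0$ & $10^5F_{1/2}$ & $10^5F_1$ & $10^5F_2$ & $10^3\alpha$ & $r$\\
\midrule
0   & 7.4 & 8.19 & 3.37 & 0.385 & 4.64 & 0.0569\\
0.1 & 7.4 & 8.34 & 3.58 & 0.468 & 4.73 & 0.0569\\
0.2 & 7.3 & 8.83 & 4.27 & 0.773 & 5.05 & 0.0571\\
0.3 & 7.3 & 9.67 & 5.53 & 1.49 & 5.61 & 0.0575\\
0.5 & 7.0 & 12.6 & 10.8 & 6.82 & 7.69 & 0.0616\\
0.7 & 7.1 & 18.0 & 24.5 & 39.1 & 12.3 & 0.0822\\
0.9 & 10 & 32.0 & 75.2 & 411 & 28.9 & 0.213\\
$\to1$ & 27 & 109 & 362 & $1.01\times10^4$ & 198 & 1.11\\
\bottomrule
\end{tabular}
\caption{Hawking power per field, rounded from Refs.~\cite{Page2,Taylor} (see also the compilation in Ref.~\cite{Dong}). For $s>0$ both helicity states are included. The last two columns follow from Eq.~\eqref{eq:r}.}
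\label{tab:kerr}
\end{table}

Rotation favors gauge bosons over fermions, which by itself would lower $r$. The table shows that the growth of the graviton emission compensates for this at small spin and overwhelms it at large spin. We therefore take as our numerical input
\begin{align}\label{eq:r0}
r(a_*)\ \geq\ r_0=0.0568\qquad\text{for all } a_*\,.
\end{align}
Since Eq.~\eqref{eq:r0} holds for each black hole at each instant, it also holds for the total emission of any population. Gravitational waves from mergers only add to the dark power. We thus have no need to follow the spin evolution, or the extra redshift of early gravitons \cite{Cheek1}.

\subsection{Effects on the evolution of the Universe}\label{sub:setup}

We consider a flat, homogeneous Universe with scale factor $a$ and Hubble rate $H$. It contains the SM plasma, dark radiation and pressureless PBHs. The plasma is in equilibrium at zero chemical potential, with energy density $\rho$, pressure $p$ and entropy density $s=(2\pi^2/45)g_{*S}T^3$. We use the comoving quantities
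\begin{align}
S=a^3s\,,\qquad X_D=a^4\rho_{D}\,,\qquad m=a^3\rho_{\rm PBH}\,,
\end{align}
where $\rho_D$ is the dark radiation density.

Let $E=E_{\rm SM}+E_D$ be the power that the PBHs emit per comoving volume, split into its SM and dark parts. Let $A\geq0$ be the rate at which they take energy from the plasma, by formation or accretion. The evolution equations are
\begin{align}\label{eq:evol}
\dot m=A-E\,,\qquad T\dot S=E_{\rm SM}-A\,,\qquad \dot X_D=aE_D\,,\qquad H^2=\frac{8\pi G}{3}\rho_{\rm tot}\,,
\end{align}
with $\rho_{\rm tot}=\rho+\rho_D+\rho_{\rm PBH}$. At the initial time $t_i$ only the plasma is present, and we choose the origin of time so that $t_i=1/(2H_i)$. The subscript ``ev'' refers to the end of the evaporation. Our assumptions are the following:
\begin{enumerate}
\item[(i)] The emitted powers satisfy $E_D\geq r_0E_{\rm SM}\geq0$, as found above.
\item[(ii)] The plasma satisfies $g_{*S}\leq g_0=106.75$ and $0\leq p\leq\rho/3$. This includes the SM equation of state across the electroweak and QCD crossovers \cite{Borsanyi}.
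\item[(iii)] Formation and accretion occur only far above the electroweak scale, where we take $g_{*S}=g_0$.
\item[(iv)] The evaporation ends before neutrino decoupling, and the later history is standard. A PBH with $M_i=4\times10^8$ g lives for $0.024$ s, corresponding to $T\simeq5$ MeV, and this sets the upper end of our mass interval.
\end{enumerate}
Apart from these conditions, the functions $E(t)$ and $A(t)$ are arbitrary.

As in Ref.~\cite{LP}, Eq.~\eqref{eq:evol} neglects the scattering of RH neutrinos. With Yukawa couplings $y\lesssim10^{-12}$, a neutrino of energy $E_\nu$ has an optical depth of order $y^2\Mpl/E_\nu\lesssim10^{-9}$. The emitted neutrinos are also much more energetic than the relic ones, so they are still relativistic at recombination.

\section{PBH evaporation in the early Universe: bounds on $\dN$}\label{sec:bounds}

\subsection{Dark radiation and entropy production}\label{sub:entropy}

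Following the treatment of decaying particles by Scherrer and Turner \cite{ST}, let us replace $S$ with its $4/3$ power,
\begin{align}\label{eq:XS}
X_S=\frac34\left(\frac{45}{2\pi^2g_0}\right)^{1/3}S^{4/3}\,,\qquad X_i=X_S(t_i)\,.
\end{align}
This is the value that $a^4\rho$ would have for an ideal gas with $g_0$ degrees of freedom and the same entropy. With $\theta=(g_{*S}/g_0)^{1/3}\leq1$, we have $X_S=\frac34a^4Ts\,\theta$ and $dX_S/dS=aT\theta$. Two consequences will be used below. First, $Ts=\rho+p\leq\frac43\rho$ implies
\begin{align}\label{eq:rhoXS}
a^4\rho\geq X_S\,.
\end{align}
Second, Eq.~\eqref{eq:evol} gives
\begin{align}\label{eq:dXS}
\dot X_S=a\theta\,(E_{\rm SM}-A)\leq a\,(E_{\rm SM}-A)\,,
\end{align}
because $\theta=1$ whenever $A\neq0$, by assumption (iii).

After the evaporation, $X_S$ and $X_D$ are constant. Once the $e^\pm$ pairs have annihilated, $g_{*S}=43/11$ and $X_S/a^4=(\pi^2/30)\,g_0^{-1/3}(43/11)^{4/3}T^4$. One neutrino species has energy density $(\pi^2/30)(7/4)(4/11)^{4/3}T^4$. Therefore
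\begin{align}\label{eq:K}
\dN=K\left.\frac{X_D}{X_S}\right|_{\rm ev},\qquad K=\frac47\left(\frac{43}{4}\right)^{4/3}g_0^{-1/3}=2.858\,.
\end{align}
Non-instantaneous neutrino decoupling would raise $K$ by about 1\%, so neglecting it is conservative.

From assumption (i) and Eq.~\eqref{eq:dXS} we find $\dot X_D\geq r_0\,aE_{\rm SM}\geq r_0\dot X_S$, and hence $X_D\geq r_0(X_S-X_i)$. In terms of the dilution factor $D=S_{\rm ev}/S_i$, this reads
\begin{align}\label{eq:entropy}
\dN\ \geq\ \Ninf\left(1-D^{-4/3}\right),\qquad \Ninf\equiv Kr_0=0.1623\,.
\end{align}
The PBHs thus cannot produce entropy without producing a definite amount of dark radiation. For $D\gg1$, Eq.~\eqref{eq:entropy} shows that no distribution can go below the known result for light, monochromatic Schwarzschild PBHs \cite{Hooper,LP}.\footnote{The text of Ref.~\cite{LP} quotes a minimum of $0.14$. Its formula $\dN\approx0.772\,g_*/g_{*S}^{4/3}$ gives $0.163$ for $g_*=g_{*S}=106.75$.}

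We have not used the Friedmann equation so far, and a weaker bound survives even if other sources, such as a decaying inflaton, also heat the plasma. Let $S_{\rm BH}(t)=\int^t E_{\rm SM}\,dt'/T$ be the entropy supplied by the PBHs, and suppose only that $S\geq S_{\rm BH}$ at all times. Then
\begin{align}
dX_D\geq r_0\,aT\,dS_{\rm BH}\geq r_0\left(\frac{45\,S}{2\pi^2g_0}\right)^{1/3}dS_{\rm BH}\geq r_0\left(\frac{45\,S_{\rm BH}}{2\pi^2g_0}\right)^{1/3}dS_{\rm BH}\,.
\end{align}
Integrating, and calling $S_0$ the final entropy from all sources, we obtain
\begin{align}\label{eq:share}
\dN\ \geq\ \Ninf\left(S_{\rm BH}/S_0\right)^{4/3}\,.
\end{align}

\subsection{Dark radiation and the PBH abundance}\label{sub:main}

To constrain the abundance itself we must control the expansion history. Let us introduce the scale factor of a reference Universe that contains only ideal radiation, with $a^4\rho=X_i$,
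\begin{align}\label{eq:ar}
a_r(t)=\left(\frac{32\pi G}{3}X_i\,t^2\right)^{1/4},
\end{align}
and define
\begin{align}\label{eq:Lambda}
\Lambda=\int_{t_i}^{t_{\rm ev}}\frac{m(t)\,a_r(t)}{X_i}\,\frac{dt}{2t}\,.
\end{align}
This is the PBH-to-radiation ratio, integrated over $e$-folds, that one would find by ignoring the effect of the PBHs on the background. It is linear in $m(t)$ and need not be small.

Our main result is that every solution of Eqs.~\eqref{eq:evol} that satisfies assumptions (i)--(iv) obeys
\begin{align}\label{eq:main}
\boxed{\ \dN\ \geq\ \Ninf\,\frac{z-1}{z+r_0}\,,\qquad z\ \geq\ \left(1+\tfrac34\Lambda\right)^{4/3}\ }
\end{align}
where $z$ is defined below. The right side of the first inequality increases with $z$, so Eq.~\eqref{eq:intro} follows.

For the derivation, let us define
\begin{align}\label{eq:WZY}
W=X_i+\int_{t_i}^{t}a\,(E-A)\,dt'\,,\qquad Z=W+ma\,,\qquad Y=a^4\rho_{\rm tot}\,,
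\end{align}
and $z=Z_{\rm ev}/X_i$. Since $m=0$ at both ends of the evolution, $Z(t_i)=X_i$ and $Z_{\rm ev}=W_{\rm ev}$. We proceed in four steps.

\begin{itemize}
\item \emph{Energy balance.} The emission and absorption terms cancel in the derivative of $Z$,
\begin{align}\label{eq:dZ}
\dot Z=a(E-A)+a\dot m+maH=maH\geq0\,.
\end{align}
Conservation of the total energy, $\dot\rho_{\rm tot}=-3H(\rho_{\rm tot}+p_{\rm tot})$, gives
\begin{align}\label{eq:dY}
\dot Y=Ha^4(\rho_{\rm tot}-3p_{\rm tot})=maH+Ha^4(\rho-3p)\geq\dot Z\,.
\end{align}
By Eq.~\eqref{eq:rhoXS}, $Y(t_i)\geq X_i$. Therefore $Y\geq Z\geq X_i$ at all times.

\item \emph{Expansion rate.} The Friedmann equations imply
\begin{align}\label{eq:dH}
\frac{d}{dt}\frac1H=\frac32\left(1+\frac{p_{\rm tot}}{\rho_{\rm tot}}\right),
\end{align}
which lies between $3/2$ and $2$. Integrating from $1/H_i=2t_i$, we obtain
\begin{align}\label{eq:Ht}
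1\leq2Ht\leq\tfrac43\,.
\end{align}

\item \emph{Elimination of the scale factor.} The Friedmann equation and Eq.~\eqref{eq:ar} give $Y/X_i=(a/a_r)^4(2Ht)^2$. Equivalently,
\begin{align}
aH=\frac{a_r}{2t}\left(\frac{Y}{X_i}\right)^{1/4}(2Ht)^{1/2}\,.
\end{align}
Inserting this in Eq.~\eqref{eq:dZ}, we find the identity
\begin{align}\label{eq:identity}
\frac43\frac{d}{dt}\left(\frac{Z}{X_i}\right)^{3/4}=\left[\left(\frac YZ\right)^{1/4}(2Ht)^{1/2}\right]\frac{m\,a_r}{2t\,X_i}\,.
\end{align}
The last factor is the integrand of Eq.~\eqref{eq:Lambda}, and it is non-negative. Hence
\begin{align}\label{eq:kappa}
z^{3/4}=1+\tfrac34\,\kappa\,\Lambda\,,
\end{align}
where $\kappa$ is a weighted average of the square bracket. The first two steps show that the bracket is at least one. Thus $\kappa\geq1$, which is the second inequality in Eq.~\eqref{eq:main}.

\item \emph{Sharing of the radiated energy.} Adding $\dot X_D=aE_D$ to Eq.~\eqref{eq:dXS} gives $X_S+X_D\leq W$. Assumption (i) and $A\geq0$ give
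\begin{align}\label{eq:XD}
X_D\geq\frac{r_0}{1+r_0}\int_{t_i}^t aE\,dt'\geq\frac{r_0}{1+r_0}\,(W-X_i)\,.
\end{align}
At the end of the evaporation $W=zX_i$, so that
\begin{align}\label{eq:ratio}
\frac{X_D}{X_S}\geq\frac{X_D}{W-X_D}\geq\frac{r_0\,(W-X_i)}{W+r_0X_i}=r_0\,\frac{z-1}{z+r_0}\,.
\end{align}
Together with Eq.~\eqref{eq:K}, this is the first inequality in Eq.~\eqref{eq:main}, and the derivation is complete.
\end{itemize}

The same variables bound the PBH energy fraction, $\Omega=\rho_{\rm PBH}/\rho_{\rm tot}=ma/Y$. From $Y\geq Z$ we have $\Omega\leq ma/Z$, and $ma/Z$ equals both $d\ln Z/d\ln a$ and $1-W/Z$. Let $\epsilon=X_i^{-1}\int aA\,dt$ be the fraction of the plasma lost to the PBHs. Using $W\geq(1-\epsilon)X_i$ and $Z\leq zX_i$, we obtain, for $\epsilon<1$,
\begin{align}\label{eq:Omega}
\int\Omega\,d\ln a\leq\ln z\,,\qquad \Omega_{\max}\leq1-\frac{1-\epsilon}{z}\,.
\end{align}
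The quantity $\epsilon$ is of the order of the total initial PBH fraction. It is below about $10^{-4}$ for the populations allowed in Sec.~\ref{sec:const}, and we neglect it from now on.

\subsection{Accuracy of the bound}\label{sub:accuracy}

Let us now show that little is lost in Eq.~\eqref{eq:main}. Suppose that $E_D=r_0E_{\rm SM}$, and that the plasma is an ideal gas with $g_0$ degrees of freedom throughout the evaporation. This describes Schwarzschild PBHs with $M_i\lesssim10^5$ g, which disappear at $T\gtrsim800$ GeV.

In this case Eqs.~\eqref{eq:rhoXS}, \eqref{eq:dXS}, \eqref{eq:dY}, \eqref{eq:XD} and \eqref{eq:ratio} are equalities, and $Y=Z$. Moreover, $p_{\rm tot}/\rho_{\rm tot}=(1-\Omega)/3$, so Eq.~\eqref{eq:dH} gives $1/H\geq2t\,(1-\Omega_{\max}/4)$. It follows that
\begin{align}\label{eq:twosided}
\dN=\Ninf\,\frac{(1+\frac34\kappa\Lambda)^{4/3}-1}{(1+\frac34\kappa\Lambda)^{4/3}+r_0}\,,\qquad
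1\leq\kappa\leq\left(1-\frac{\Omega_{\max}}{4}\right)^{-1/2}\leq\frac{2}{\sqrt3}\,.
\end{align}
The whole effect of the shape of the mass function, at fixed $\Lambda$, is contained in a factor between $1$ and $1.155$. The lower value is approached when $\Omega$ remains small, so the coefficient $3/4$ in Eq.~\eqref{eq:main} cannot be increased.

Since the derivation does not use the Hawking mass loss law, we can test it on a known case. Take a particle that decays only into the plasma, with $m(t)=m_0e^{-t/\tau}$ and $t_i\ll\tau$. Then $D=z^{3/4}$, and Eqs.~\eqref{eq:Lambda} and \eqref{eq:kappa} give
\begin{align}
D=1+1.615\,\kappa\;g_0^{1/4}\,\frac{m_0}{S_i}\left(\frac{\tau}{\Mpl}\right)^{1/2}.
\end{align}
The coefficient $1.615\,\kappa$ must lie between $1.61$ and $1.87$. The published numerical value for $D\gg1$ is $1.83$ \cite{ST,KT}.

\section{Constraints in the case of Dirac neutrinos}\label{sec:const}

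\subsection{Limit on the initial PBH fraction}\label{sub:beta}

We adopt the conventions of Ref.~\cite{LP}. A PBH of initial mass $M_i$ forms at the time $t_{\rm f}=GM_i/\gamma$, where $\gamma\simeq0.2$ is the ratio of $M_i$ to the horizon mass. Let $d\beta$ be the fraction of the radiation that collapses into PBHs in the interval $dM_i$. We define it with respect to the reference background, so that their comoving mass at formation is $X_i\,d\beta/a_r(t_{\rm f})$. The rescaled fraction is $d\beta^\prime=\gamma^{1/2}d\beta$. In this subsection we neglect mergers and accretion.

A Schwarzschild PBH reaches the mass $\mu M_i$ at the time
\begin{align}
t(\mu)=t_{\rm f}+\tau\,(1-\mu^3)\,,\qquad \tau=\frac{G^2M_i^3}{3\alpha_0}\,,\qquad \alpha_0=\alpha(0)=4.64\times10^{-3}\,.
\end{align}
After an integration by parts, the contribution of the interval $dM_i$ to Eq.~\eqref{eq:Lambda} is
\begin{align}\label{eq:dLambda}
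d\Lambda=d\beta\int_{t_{\rm f}}^{t_{\rm f}+\tau}\mu\;d\sqrt{t/t_{\rm f}}=d\beta\left[\int_0^1\sqrt{t(\mu)/t_{\rm f}}\;d\mu-1\right].
\end{align}
We have $\tau/t_{\rm f}=\gamma M_i^2/(3\alpha_0\Mpl^2)$, which exceeds $10^{10}$ for $M_i\geq1$ g. Up to relative corrections below $10^{-5}$, therefore,
\begin{align}\label{eq:moment}
\Lambda=\frac{I}{\sqrt{3\alpha_0}}\int\frac{M_i}{\Mpl}\,d\beta^\prime=3.28\times10^5\int\frac{M_i}{1\g}\,d\beta^\prime\,,
\end{align}
where $I=\int_0^1\sqrt{1-\mu^3}\,d\mu=\frac13B(\frac13,\frac32)=0.8413$.

Consider now an upper limit $\dN<\delta\,\Ninf$ with $\delta<1$. Inverting Eqs.~\eqref{eq:main} and \eqref{eq:entropy} gives
\begin{align}\label{eq:invert}
z<z_*=\frac{1+r_0\delta}{1-\delta}\,,\qquad \Lambda<\Lambda_*=\frac43\left(z_*^{3/4}-1\right),\qquad D<(1-\delta)^{-3/4}\,.
\end{align}
For the limit in Eq.~\eqref{eq:data} we have $\delta=0.659$, $z_*=3.04$ and $\Lambda_*=1.74$. Thus, for any mass function in the interval $1\g\lesssim M_i\lesssim4\times10^8$ g,
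\begin{align}\label{eq:limit}
\boxed{\ \int M_i\,d\beta^\prime<5.3\times10^{-6}\g\qquad(95\%\ {\rm C.L.})\ }
\end{align}
For a single mass this is $\beta^\prime<5.3\times10^{-6}\,(1\g/M_i)$. Equation~\eqref{eq:limit} has the linear form of Ref.~\cite{CarrExt}, which is now justified even though $\dN$ is not linear in $\beta^\prime$. Table~\ref{tab:limits} shows how the result depends on the data.

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\toprule
Data & $\dN$ & $\Lambda$ & $\int M_i\,d\beta^\prime$ [g] & $D$ & $\Omega_{\max}$\\
\midrule
Abundances + CMB + BAO & 0.107 & 1.74 & $5.3\times10^{-6}$ & 2.24 & 0.67\\
Same, with large-scale polarization & 0.116 & 2.19 & $6.7\times10^{-6}$ & 2.56 & 0.73\\
Abundances + CMB & 0.0913 & 1.20 & $3.7\times10^{-6}$ & 1.86 & 0.58\\
Illustrative future limit & 0.06 & 0.58 & $1.8\times10^{-6}$ & 1.41 & 0.38\\
\bottomrule
\end{tabular}
\caption{Upper limits from Eqs.~\eqref{eq:invert}, \eqref{eq:moment} and \eqref{eq:Omega}. The first three values of $\dN$ are 95\% C.L. limits from Ref.~\cite{GH}. The limits on $\int M_i\,d\beta^\prime$ refer to non-rotating PBHs. The others hold for any spins.}
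\label{tab:limits}
\end{table}

Let us discuss how this limit varies across the parameter space.
\begin{itemize}
\item \emph{Light PBHs.} For $M_i\lesssim10^5$ g, Eq.~\eqref{eq:twosided} applies. A population that exactly saturates the data has $z=z_*$, and Eq.~\eqref{eq:Omega} then gives $\Omega_{\max}\leq0.672$ and $\kappa\leq1.10$. Its value of $\Lambda$ lies between $\Lambda_*/1.10$ and $\Lambda_*$. An exact solution of Eqs.~\eqref{eq:evol} can therefore improve Eq.~\eqref{eq:limit} by at most 10\%, whatever the mass function.

\item \emph{Heavier PBHs.} For $M_i\gtrsim10^5$ g, Eq.~\eqref{eq:limit} remains valid but is conservative, because $g_{*S}<g_0$ during the evaporation. Replacing $g_0$ with $10.75$ suggests that the true limit is about twice as strong at the upper end of the interval. This factor is only an estimate, and we do not use it.

\item \emph{Rotating PBHs.} The limit $\Lambda<\Lambda_*$ is unchanged, but the evaporation is faster. If the spins never exceed $a_*^{\max}$, then $\alpha\leq\alpha(a_*^{\max})$, and $t(\mu)-t_{\rm f}$ is reduced by at most a factor $\alpha(a_*^{\max})/\alpha_0$. By Eq.~\eqref{eq:dLambda}, the right side of Eq.~\eqref{eq:limit} grows by at most the square root of this factor. That is $1.10$ for $a_*^{\max}=0.3$, $1.63$ for $a_*^{\max}=0.7$, and $6.5$ for extremal spin. Hence $\int M_i\,d\beta^\prime<3.5\times10^{-5}$ g for every joint distribution of masses and spins.
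\end{itemize}

We can now compare with earlier constraints. The Planck-based limit of Ref.~\cite{LP} allows $\beta^\prime$ up to between $10^{-14}$ and $10^{-12}$ in its mass window, and gives no constraint below $4.3\times10^7$ g. Equation~\eqref{eq:limit} gives $1.2\times10^{-13}$ at that mass and continues down to 1 g. The gain in mass range is made possible by the new data, and for a single mass it was anticipated by the forecasts of Ref.~\cite{LP}. The validity for arbitrary distributions comes from Eq.~\eqref{eq:main}.

The induced gravitational wave bound for a monochromatic population is $\beta\lesssim1.1\times10^{-6}\,(M_i/10^4\g)^{-17/24}$ \cite{Domenech}. With Dirac neutrinos, Eq.~\eqref{eq:limit} is stronger by factors of about $60$, $900$ and $10^4$ at $M_i=1$ g, $10^4$ g and $10^8$ g, respectively. Unlike that bound \cite{Gouttenoire}, it is not relaxed by broadening the mass function.

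\subsection{PBH domination and reheating}\label{sub:dom}

Equations~\eqref{eq:Omega} and \eqref{eq:invert} do not depend on the mass loss law, and so they also allow for accretion and mergers. With the limit in Eq.~\eqref{eq:data}, they give
\begin{align}\label{eq:dom}
D<2.24\,,\qquad \Omega_{\max}<0.672\,,\qquad \int\Omega\,d\ln a<1.12\,.
\end{align}
The limit on $D$ is more than three orders of magnitude below the dilution factors allowed in Ref.~\cite{Arani}, where the neutrino nature plays no role. A brief passage through $\Omega=1/2$ is not excluded by Eq.~\eqref{eq:dom}, but an era with $\Omega\simeq1$ is. Such an era would give $N_{\rm eff}\gtrsim3.206$, which is $3.1\sigma$ above the measured value.

If other sources also heat the plasma, Eq.~\eqref{eq:share} shows that the PBHs supplied less than $\delta^{3/4}\simeq73\%$ of the final entropy. Reheating by PBHs alone is then excluded for any equation of state of the preceding epoch. Conversely, evidence of an extended PBH-dominated era would imply that neutrinos are Majorana particles, or that one of the assumptions of the minimal scenario fails.

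\subsection{Range of validity}\label{sub:validity}

The constraints require an upper limit on $\dN$ below $\Ninf$. The Planck limit alone does not meet this condition, so our numerical results depend on the recent data in Eq.~\eqref{eq:data}, and in particular on the helium measurement. They also rely on free-field emission rates. Lowering $r_0$ by 5\% would change the right side of Eq.~\eqref{eq:limit} to $6.1\times10^{-6}$ g.

Additional particles that decay promptly into the plasma lower $r_0$ and raise $g_0$. Equations~\eqref{eq:entropy} and \eqref{eq:main} then hold with the new values. For non-rotating PBHs with $N_s$ extra real scalars and $N_w$ extra Weyl fermions, all light enough to be emitted,
\begin{align}
\Ninf\simeq0.162\,\Big(1+0.0169N_s+0.0187N_w\Big)^{-1}\left(1+\frac{N_s+\frac74N_w}{106.75}\right)^{-1/3}.
\end{align}
Bringing $\Ninf$ below $0.107$ takes about 25 scalars or 21 Weyl fermions, so a few new states do not remove the constraint.

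Our limits on $\beta^\prime$ do not apply if there is a later source of entropy, if new interactions allow the plasma to absorb the RH neutrinos, or if the PBHs carry a large charge. For Majorana neutrinos only the graviton term remains in the numerator of $r$. Then $\Ninf\simeq0.002$, and present data give no constraint of this kind.

\section{Conclusions}\label{sec:conc}

We have studied the RH neutrinos and gravitons emitted by PBHs that evaporate before neutrino decoupling. Published emission rates show that, for any spin, these particles carry at least 5.68\% of the power that goes into the SM plasma. From this property and the Friedmann equations we have derived the lower bound \eqref{eq:main} on $\dN$. It covers radiation domination, PBH domination and the transition between them, and it depends on the population only through the linear functional $\Lambda$. For light, non-rotating PBHs we have also obtained a converse, which fixes the abundance corresponding to a given $\dN$ to within a factor of $2/\sqrt3$.

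With minimal Dirac neutrinos, the current limit on $\dN$ requires $\int M_i\,d\beta^\prime<5.3\times10^{-6}$ g for non-rotating PBHs between 1 g and $4\times10^8$ g, and $\int M_i\,d\beta^\prime<3.5\times10^{-5}$ g for arbitrary spins. No mass function or spin distribution in this interval allows an extended PBH-dominated era, or reheating by PBHs alone. Future measurements of $N_{\rm eff}$ can be translated into new limits directly through Eq.~\eqref{eq:invert}. A limit of $\dN<0.06$, for example, would show that such PBHs never held as much as 40\% of the energy density of the Universe.

\end{document}
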